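\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{{\rm E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bk}{{\bar k}}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Ih}{\hat I}
\newcommand{\Sh}{\hat\Sigma}
\newcommand{\op}{{\rm op}}
\newcommand{\one}{\mathbf 1}

\title{Second-Order Secrecy Rate Region of the Multi-Antenna Gaussian Broadcast Channel with Confidential Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multi-antenna transmitter sends two messages over a Gaussian broadcast channel, and each message must be hidden from the user for whom it is not intended. The secrecy capacity region is known. This paper finds the $\sqrt n$ term of the optimal message sizes at blocklength $n$, for prescribed error probabilities and total-variation leakages. At a boundary point where both rates are positive, the second-order region is an explicit half-plane. This is proved for any numbers of antennas under a generic condition on the channel, and with no condition for single-antenna users. For a single message, the exact second-order rate is obtained for every multi-antenna Gaussian wiretap channel of positive secrecy capacity. This closes the gap between the bounds of Yang, Schaefer and Poor, which was open even in the scalar case. Their achievability bound is optimal exactly when an explicit inequality holds. Otherwise it is improved by occasionally giving up secrecy. The converse is a Sato-type bound in which the two outputs are coupled after their empirical covariances have been fixed.
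\end{abstract}

\section{Introduction}

Every user of a wireless downlink hears the signals meant for the others. Information-theoretic secrecy, which began with Wyner \cite{Wyner} and Csisz\'ar and K\"orner \cite{CK}, protects messages in this situation without a shared key. Its capacity theorems concern infinite blocklength. They do not say how much rate is lost when a packet of finite length must meet given error and leakage levels.

Liu and Poor \cite{LP} found the secrecy capacity region of the multi-antenna Gaussian broadcast channel with confidential messages (MGBC-CM) for two single-antenna users. Liu, Liu, Poor and Shamai \cite{LLPS} extended the result to any numbers of antennas, and showed that the region is a rectangle under a matrix power constraint. Common and private messages were added in \cite{LLPS2,EU,GP}. All of these results are of first order.

The second-order term has been unknown even for one message and one antenna. Let $M^*$ be the largest message size of a Gaussian wiretap code with length $n$, error probability $\epsilon$ and leakage $\delta$. The best available bounds, due to Yang, Schaefer and Poor \cite{YSP}, give
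\begin{equation}\label{eq:ysp}
\sigma\Phi^{-1}(\epsilon)+\tau\Phi^{-1}(\delta)-o(1)\le\frac{\log M^*-nC_s}{\sqrt n}\le\sqrt{V_c}\,\Phi^{-1}(\epsilon+\delta)+o(1).
\end{equation}
Here $\Phi$ is the standard normal distribution function, $C_s$ is the secrecy capacity, and $\sigma^2,\tau^2$ are the dispersions of the two links. The constant $V_c$ is the variance of a conditional information density. The two sides do not match. An exact answer is given in \cite{YSP} for semi-deterministic channels. Luzzi and Bioglio \cite{LB}, working with erasure channels, recently conjectured that the lower bound is the tighter of the two. Tan \cite{Tan} recently found the second-order region of the scalar Gaussian broadcast channel without secrecy.

We determine the second-order region of the MGBC-CM, and with it the exact limit in \eqref{eq:ysp}. To see the idea, recall that reliability and secrecy depend only on the marginal channels, so a converse may correlate the two noises at will \cite{LP}. A memoryless correlation makes the fluctuations of the two links partly cancel, which is why the right side of \eqref{eq:ysp} is too large. We first draw the empirical covariance of each link, independently, and only then correlate what remains. No fluctuation of order $\sqrt n$ is left. The resulting bound compares every noise level at the intended user with every noise level at the eavesdropper, and it matches a mixture of random-binning codes.

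Section~\ref{sec:model} sets up the model and Section~\ref{sec:main} states the results. Sections~\ref{sec:in} and~\ref{sec:out} prove achievability and the converse. Section~\ref{sec:ex} gives numerical examples, and Section~\ref{sec:con} lists the cases that remain open.

\section{System Model and Definitions}\label{sec:model}

Logarithms are natural, $\phi=\Phi'$, and $\bk=3-k$. The symbols $\|\cdot\|$ and $\|\cdot\|_\op$ denote the Frobenius and operator norms, and $|p|$ is the sum of the entries of a nonnegative vector $p$. The letter $K$ stands for sufficiently large constants.

\subsection{Channel Model}

The transmitter has $t$ antennas and user $k\in\{1,2\}$ has $r_k$ antennas. Over $n$ channel uses,
\begin{equation}
y_k=H_kx+z_k,\qquad x\in\mathbb C^{t\times n},
\end{equation}
where $H_k$ is fixed and known and $z_k$ has independent $\mathcal{CN}(0,1)$ entries. The density of $y_k$ is written $p_k(y_k|x)$. As in \cite{LLPS,YSP}, every codeword must obey the power constraint
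\begin{equation}\label{eq:power}
\|x\|^2\le nP.
\end{equation}
Two uses of a real channel form one use of a complex channel. The results under \eqref{eq:power} therefore hold for real channels with rates and dispersions halved.

\subsection{Important Channel Parameters}

Let $J_k=H_k^HH_k$. Factor an input covariance as $S=TT^H$ and put
\[
A_k=T^HJ_kT,\qquad Q_k=(I+A_k)^{-1}.
\]
Let $\lambda_i$ be the generalized eigenvalues of the pencil $(I+A_1,I+A_2)$, and define
\begin{equation}
C_1(S)=\sum_i\log^+\lambda_i,\qquad C_2(S)=\sum_i\log^+\lambda_i^{-1}.
\end{equation}
The secrecy capacity region is \cite{LLPS}
\[
\mathcal C=\bigcup_{\tr S\le P}[0,C_1(S)]\times[0,C_2(S)].
\]
Let $\Vc_1$ and $\Vc_2$ be spanned by the eigenvectors with $\lambda_i>1$ and $\lambda_i<1$, respectively. Let $\Pi_k$ be the orthogonal projector onto $\Vc_k$, and set $B_k=T\Pi_kT^H$. The \emph{dispersions} of message $k$ are
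\begin{equation}\label{eq:disp}
\sigma_k^2=V(H_k,B_k),\qquad\tau_k^2=V(H_\bk,B_k),\qquad V(H,B)=\tr\bigl[I-(I+HBH^H)^{-2}\bigr].
\end{equation}
The quantities $C_k$, $B_k$, $\sigma_k$ and $\tau_k$ do not depend on the factor $T$. Since $A_k\succ A_\bk$ as forms on $\Vc_k$, we have $\sigma_k>\tau_k$ whenever $C_k(S)>0$. We call $S$ \emph{regular} if $A_1v=A_2v$ implies $A_1v=0$.

We also use the enhanced channel of \cite{LS,LLPS}. Write $I+A_k=W^HD_kW$ with $D_1,D_2$ diagonal, and define $A_0$ by $I+A_0=W^H\max(D_1,D_2)W$. Then
\begin{equation}\label{eq:enh}
A_0\succeq A_1,\qquad A_0\succeq A_2,\qquad C_k(S)=\log\det(I+A_0)-\log\det(I+A_\bk).
\end{equation}

\begin{lemma}\label{lem:opt}
The functions $C_1,C_2$ are concave. Let $\mu=(\mu_1,\mu_2)\ge0$, and suppose that the maximum of $\mu_1C_1+\mu_2C_2$ over $\tr S\le P$ is positive.
\begin{enumerate}
\item[(a)] The maximizer $S_\mu$ is unique. For a factor of full column rank, no $\lambda_i$ equals $1$, so $S_\mu$ is regular. If $\mu_k=0$, then $\Vc_k=\{0\}$.
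\item[(b)] Suppose both $C_k(S_\mu)$ are positive and $\mu\cdot s=0$. There is a traceless Hermitian $\Delta$, supported on the range of $S_\mu$, with $C_k(S_\mu+\Delta/\sqrt n)=C_k(S_\mu)+(s_k+o(1))/\sqrt n$ for $k=1,2$.
\item[(c)] If $C_k(S_\mu)>0$ and $\tau_k=0$ at $S_\mu$, then $\ker H_\bk$ contains an eigenvector of $J_k$ with positive eigenvalue.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:opt}.
\end{IEEEproof}

Thus $\mathcal C$ is convex, and each Pareto-optimal pair with positive components equals $(C_1(S_\mu),C_2(S_\mu))$ for some $\mu$ with positive entries.

\subsection{Definitions}

A code consists of a stochastic encoder for independent uniform messages $W_k\in\{1,\dots,M_k\}$, and decoders $\psi_1,\psi_2$. Normalized equivocation, the measure used in \cite{LP}, ignores a leakage of order $\sqrt n$. We therefore follow \cite{YSP} and use the total variation distance $d$. We consider two sets of criteria.
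\begin{enumerate}
\item Under the \emph{average} criteria, the error of message $k$ is $\Pr[\psi_k(y_k)\ne W_k]$. Its leakage is $\inf_qd(P_{W_ky_\bk},P_{W_k}\times q)$, where $q$ ranges over probability densities.
\item Under the \emph{maximal} criteria, the error is maximized over message pairs. The leakage is
\[
\max_{w_k,w_k',w_\bk}d\bigl(P_{y_\bk|w_k,w_\bk},P_{y_\bk|w_k',w_\bk}\bigr).
\]
\end{enumerate}
We prove converses under the average criteria and achievability under the maximal criteria. The results hence hold for both, and for the two secrecy measures of \cite{YSP}, which lie in between.

A sequence of codes \emph{meets} $p=(\epsilon_1,\delta_1,\epsilon_2,\delta_2)$ if, for each $k$, the limit superior of the error is at most $\epsilon_k$ and that of the leakage is at most $\delta_k$. Given a rate pair $R^*$, the \emph{second-order region} $\mathcal L(p)$ is the set of $(L_1,L_2)$ for which some sequence of codes meets $p$ and satisfies
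\[
\liminf_{n\to\infty}\frac{\log M_k-nR_k^*}{\sqrt n}\ge L_k,\qquad k=1,2.
\]

\section{Main Result: Second-Order Region of the MGBC-CM}\label{sec:main}

Let $c\ne0$ and $p$ be nonnegative vectors of equal length, with $|p|<1$ and with $p_j>0$ whenever $c_j>0$. Define
\begin{equation}\label{eq:Lam}
\Lambda_c^\circ(p)=\sum_{j:c_j>0}c_j\Phi^{-1}(p_j),\qquad
\Lambda_c(p)=\max_{0\le q\le p}\Lambda_c^\circ\Bigl(\frac{p-q}{1-|q|}\Bigr).
\end{equation}
Operationally, $q_j$ is the probability with which the encoder gives up requirement $j$ in order to meet all the others.

\begin{theorem}\label{thm:main}
Let $p\in(0,1)^4$.
\begin{enumerate}
\item[(a)] If $|p|<1$, every rate pair achieved by codes that meet $p$ lies in $\mathcal C$.
\item[(b)] Let $R^*=(C_1(S_\mu),C_2(S_\mu))$ have positive components. Evaluate \eqref{eq:disp} at $S_\mu$, assume $\tau_1,\tau_2>0$, and put $c=(\mu_1\sigma_1,\mu_1\tau_1,\mu_2\sigma_2,\mu_2\tau_2)$. If $|p|<1$, then
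\begin{equation}\label{eq:main}
\mathcal L(p)=\bigl\{(L_1,L_2):\ \mu_1L_1+\mu_2L_2\le\Lambda_c(p)\bigr\}.
\end{equation}
If $|p|\ge1$, then $\mathcal L(p)=\mathbb R^2$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Achievability is proved in Section~\ref{sec:in} and the converse in Section~\ref{sec:out}.
\end{IEEEproof}

\begin{remark}\label{rem:deg}
By Lemma~\ref{lem:opt}(c), the assumption $\tau_k>0$ can fail only if $\ker H_\bk$ contains an eigenvector of $J_k$ with positive eigenvalue. If it fails and $|p|<1$, the proofs still give the inclusion $\subseteq$ in \eqref{eq:main}. They give $\supseteq$ with $\delta_k$ replaced by $0$. In particular, \eqref{eq:main} holds when $\tau_k=\delta_k=0$.
\end{remark}

The next lemma tells when the maximization in \eqref{eq:Lam} can be dropped. It also supplies the inequality that the converse needs.

\begin{lemma}\label{lem:Lam}
Let $\Ac(L)$ be the closed set of vectors $r$ with entries in $[0,1]$ such that either $\max_jr_j=1$, or $\max_jr_j<1$ and $\Lambda_c^\circ(r)\ge L$.
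\begin{enumerate}
\item[(a)] If a random vector $\eta$ lies in $\Ac(L)$ almost surely and $\E\eta\le p$, then $L\le\Lambda_c(p)$.
\item[(b)] Let all $c_j>0$, and put $w_j=c_j/\phi(\Phi^{-1}(p_j))$. Then $\Lambda_c(p)=\Lambda_c^\circ(p)$ if and only if $w\cdot p\le\min_jw_j$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:Lam}.
\end{IEEEproof}

For example, if all four tolerances equal $\epsilon\le\min_jc_j/|c|$, then \eqref{eq:main} reads
\begin{equation}\label{eq:equal}
\mu_1L_1+\mu_2L_2\le\bigl[\mu_1(\sigma_1+\tau_1)+\mu_2(\sigma_2+\tau_2)\bigr]\Phi^{-1}(\epsilon).
\end{equation}

For the channel of \cite{LP}, the dispersions are explicit and no assumption is needed.

\begin{corollary}\label{cor:miso}
Let $H_1=h^H$ and $H_2=g^H$, and let $R^*$ be Pareto optimal with positive components. Let $e_1$ and $e_2$ be unit eigenvectors for the largest and the smallest eigenvalue of the pencil $(I+Phh^H,I+Pgg^H)$. Define $P_k$ by
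\[
\frac{1+P_k|H_ke_k|^2}{1+P_k|H_\bk e_k|^2}=\exp(R_k^*).
\]
Then
\[
\sigma_k^2=1-\bigl(1+P_k|H_ke_k|^2\bigr)^{-2},\qquad\tau_k^2=1-\bigl(1+P_k|H_\bk e_k|^2\bigr)^{-2}.
\]
If $h^Hg\ne0$, Theorem~\ref{thm:main}(b) applies. If $h^Hg=0$ and $\epsilon_1+\epsilon_2<1$, then \eqref{eq:main} holds with $p$ replaced by $(\epsilon_1,0,\epsilon_2,0)$ on its right side.
\end{corollary}

The single-message problem is also solved with no assumption.

\begin{corollary}[Wiretap channel]\label{cor:wt}
Let $M_2=1$. Suppose $C_s=\max_{\tr S\le P}C_1(S)>0$, and let $\sigma=\sigma_1$ and $\tau=\tau_1$ be evaluated at the maximizer. Let $C$ be the ordinary capacity of the link $H_1$. For $\epsilon,\delta>0$ with $\epsilon+\delta<1$, the largest message size with error at most $\epsilon$ and leakage at most $\delta$ satisfies
\[
\log M^*=nC_s+\sqrt n\,\Lambda+o(\sqrt n).
\]
Here $\Lambda=\sigma\Phi^{-1}(\epsilon)$ if $C_s=C$. If $C_s<C$, then
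\begin{equation}\label{eq:wt}
\Lambda=\max_{0\le q\le\delta}\Bigl\{\sigma\Phi^{-1}\Bigl(\frac{\epsilon}{1-q}\Bigr)+\tau\Phi^{-1}\Bigl(\frac{\delta-q}{1-q}\Bigr)\Bigr\},
\end{equation}
where the second term is omitted if $\tau=0$. For $\tau>0$, the value $\Lambda$ equals $\sigma\Phi^{-1}(\epsilon)+\tau\Phi^{-1}(\delta)$ if and only if
\begin{equation}\label{eq:crit}
\frac{\sigma\epsilon}{\phi(\Phi^{-1}(\epsilon))}\le\frac{\tau(1-\delta)}{\phi(\Phi^{-1}(\delta))}.
\end{equation}
\end{corollary}

Both corollaries are proved in Appendix~\ref{app:cor}. Finally, the rectangular shape found in \cite{LLPS} persists at second order.

\begin{theorem}\label{thm:mat}
Replace \eqref{eq:power} by $xx^H\preceq nS$, where $S$ is regular and has $\tau_1,\tau_2>0$. Let $R^*=(C_1(S),C_2(S))$ and $p\in(0,1)^4$, with $\epsilon_k+\delta_k<1$ for each $k$. Then
\[
\mathcal L(p)=\bigl\{(L_1,L_2):\ L_k\le\Lambda_{(\sigma_k,\tau_k)}(\epsilon_k,\delta_k),\ k=1,2\bigr\}.
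\]
\end{theorem}
\begin{IEEEproof}
See Sections~\ref{sec:inpf} and~\ref{sec:outpf}.
\end{IEEEproof}

\section{Coding Scheme and Achievability Proof}\label{sec:in}

\subsection{Empirical Information}

Let $a,b,y$ be matrices with $n$ columns and fixed numbers of rows. Let $\Pi_b$ project onto the row space of $b$, and define
\[
\Sh_{a|b}=\tfrac1na(I-\Pi_b)a^H,\qquad\Ih(a;y|b)=\log\det\Sh_{a|b}-\log\det\Sh_{a|b,y}.
\]
These are the conditional covariance and mutual information of Gaussian vectors that have the empirical covariance of $(a,b,y)$. So $\Ih$ is symmetric and obeys the chain rule. The next two lemmas are proved in Appendix~\ref{app:in}, and the converse uses them too.

\begin{lemma}\label{lem:types}
\begin{enumerate}
\item[(a)] Let $O_1,O_2$ be independent, uniformly distributed matrices with $m_1$ and $m_2$ orthonormal rows in a space of dimension $m\ge m_1+m_2$. Then $\rho=O_1O_2^H$ is independent of $O_1$, and also of $O_2$. Its density on $\|\rho\|_\op<1$ is $\kappa_m\det(I-\rho\rho^H)^{m-m_1-m_2}$, with $1/K\le\kappa_m\le m^K$.
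\item[(b)] If the rows of $x$ lie in the row space of $a$, then $p_k(y|x)\le(\pi e)^{-r_kn}(\det\Sh_{y|a})^{-n}$.
\item[(c)] Let $\Yc(b)=\{y\in\mathbb C^{r\times n}:\|y\|^2\le Kn,\ \Sh_{y|b}\succeq I/(Kn)\}$. There is a sub-probability density $\chi(\cdot|b)$ such that, uniformly in $b$,
\[
(\pi e)^{-rn}(\det\Sh_{y|b})^{-n}\le n^{O(1)}\chi(y|b)\quad\text{on }\Yc(b).
\]
\end{enumerate}
\end{lemma}

Put $\Uc_j=(I+A_1)\Vc_j=(I+A_2)\Vc_j$, and let the columns of $U_j$ be an orthonormal basis of $\Uc_j$. The spaces $\Uc_1$ and $\Uc_2$ are spanned by the eigenvectors of $Q_1^{-1}Q_2$ with eigenvalues above and below $1$. Hence
\begin{equation}\label{eq:diag}
U_1^HQ_kU_2=0,\qquad C_k(S)=\log\frac{\det(U_k^HQ_\bk U_k)}{\det(U_k^HQ_kU_k)},\qquad k=1,2.
\end{equation}

\begin{lemma}\label{lem:clt}
Let $T_n\to T$, and let $\xi$ be deterministic with $\xi\xi^H=nI+O(1)$. Let $y_k=H_kT_n\xi+z_k$ and $\Delta_k=\sqrt n(\Sh_{\xi|y_k}-Q_{k,n})$. The subscript $n$ marks quantities computed from $T_n$; the others are computed from $T$. Then $\Delta_k=O_P(1)$, and $v^H\Delta_kv'=o_P(1)$ for $v,v'\in\ker A_k$. Moreover,
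\[
G_{jk}=-\tr\bigl[(U_j^HQ_kU_j)^{-1}U_j^H\Delta_kU_j\bigr]
\]
converges in law to a centered normal variable of variance $V(H_k,B_j)$.
\end{lemma}

\subsection{Double Binning on Shells}

We use the double binning of \cite{LMSY}, with auxiliary variables read off from the joint diagonalization (compare \cite{KKK}). Codewords lie on shells, as in \cite{Scarlett}, and are chosen by a likelihood encoder, as in \cite{YAG}. A \emph{random code} is one whose codebook is drawn at random and revealed to all parties.

\begin{lemma}\label{lem:code}
Let $T_n\to T$ and $S_n=T_nT_n^H$, and suppose that the pencil of $T$ has no eigenvalue $1$. Let $a_k,b_k\in\mathbb R$. Suppose that $M_k=1$ if $\Vc_k=\{0\}$, and that otherwise
\begin{equation}\label{eq:rate}
\limsup_n\frac{\log M_k-nC_k(S_n)}{\sqrt n}<\sigma_ka_k+\tau_kb_k.
\end{equation}
Then there are random codes with $xx^H\preceq nS_n$ for which, uniformly in the messages,
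\begin{align*}
\E\Pr[\psi_k(y_k)\ne w_k\mid w_1,w_2]&\le\Phi(a_k)+o(1),\\
\E\,d\bigl(P_{y_\bk|w_k,w_\bk},P_{y_\bk|w_k',w_\bk}\bigr)&\le\Phi(b_k)\one\{\tau_k>0\}+o(1).
\end{align*}
The expectations are over the codebook.
\end{lemma}

\begin{IEEEproof}
We treat two messages. With one message, delete all references to the other. Multiplying $T_n$ by $1-K/n$ changes $nC_k$ by $O(1)$, so it suffices to obtain $xx^H\preceq(n+O(1))S_n$. Choose bases $U_{k,n}\to U_k$. The matrix $U_n=[U_{1,n}\ U_{2,n}]$ and its limit are invertible.

Let $\zeta$ be a standard complex Gaussian vector and $V_k=U_{k,n}^H\zeta$. Let $Y_k$ be the output of user $k$ for the input $T_n\zeta$. By \eqref{eq:diag}, $V_1$ and $V_2$ are independent given either output. Put
\[
I_k=I(V_k;Y_k),\qquad I_k'=I(V_k;Y_\bk)=I(V_k;V_\bk,Y_\bk),\qquad I_0=I(V_1;V_2).
\]
Then $I_k-I_k'=C_k(S_n)$ and $I_k'\ge I_0$. The limit $-\log\det(U_k^HQ_\bk U_k)$ of $I_k'$ vanishes only if $A_\bk U_k=0$, which forces $\Vc_k=\Uc_k$ and $\tau_k=0$.

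\emph{Code.} Take $\gamma>0$ smaller than the gaps in \eqref{eq:rate}, and put
\[
N_k=\bigl\lceil\exp\bigl(nI_k'+\sqrt n(\gamma/2-\tau_kb_k)\bigr)\bigr\rceil.
\]
Draw $v_k(w_k,l_k)$, for $w_k\le M_k$ and $l_k\le N_k$, independently and uniformly from the shell $\{v:vv^H=nI\}$ of matrices with $\dim\Vc_k$ rows. Let $\mathcal E$ be the set of pairs with
\[
\|v_1v_2^H/n-U_{1,n}^HU_{2,n}\|\le1/n,
\]
and let $f=\one_{\mathcal E}/\Pr(\mathcal E)$. By Lemma~\ref{lem:types}(a), $\Pr(\mathcal E)=\exp(-nI_0+O(\log n))$. On $\mathcal E$ we have $\Ih(v_1;v_2)=I_0+O(1/n)$, and therefore
\begin{equation}\label{eq:f}
f\le n^{O(1)}\exp\bigl(n\Ih(v_1;v_2)\bigr).
\end{equation}

Given $(w_1,w_2)$, the encoder picks $(l_1,l_2)$ with probability proportional to $f(v_1(w_1,l_1),v_2(w_2,l_2))$. It solves $U_{k,n}^H\xi=v_k$, $k=1,2$, and sends $x=T_n\xi$. If $f$ vanishes for all index pairs, it sends $0$. On $\mathcal E$ we have $\xi\xi^H=nI+O(1)$, which gives the power bound. User $k$ looks for the unique codeword $v$ with $n\Ih(v;y_k)\ge\log(M_kN_k)+n^{1/4}$.

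\emph{The encoder.} Let $Z$ be the average of $f$ over the $N_1N_2$ index pairs. By unitary invariance, $\E[f|v_1]=\E[f|v_2]=1$. The terms of $Z$ are thus uncorrelated, and
\[
\E(Z-1)^2\le\bigl(N_1N_2\Pr(\mathcal E)\bigr)^{-1}.
\]
This tends to zero. Indeed, if some $\tau_k>0$, then $I_1'+I_2'-I_0\ge I_k'$ is bounded away from zero. Otherwise $\log(N_1N_2\Pr(\mathcal E))\ge\gamma\sqrt n-O(\log n)$.

Consider the \emph{ideal} law in which $(l_1,l_2)$ is uniform, the chosen pair has density $f$, and all other codewords remain independent and uniform. Its $L^1$ distance from the true law of the codebook and indices is $\E|Z-1|=o(1)$. Under the ideal law, Lemma~\ref{lem:clt}, applied conditionally on $\xi$, gives
\begin{equation}\label{eq:fluct}
n\Ih(v_k;y_k)=nI_k+\sqrt nG_{kk}+o_P(\sqrt n),\qquad
n\Ih(v_k;v_\bk,y_\bk)=nI_k'+\sqrt nG_{k\bk}+o_P(\sqrt n).
\end{equation}
For the second expansion, note that the off-diagonal block of $U_n^H\Sh_{\xi|y_\bk}U_n$ is $O_P(n^{-1/2})$ by \eqref{eq:diag}. Conditioning on $v_\bk$ therefore changes the other diagonal block by $O_P(1/n)$.

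\emph{Reliability.} For large $n$, $\log(M_kN_k)\le nI_k+\sqrt n(\sigma_ka_k-\gamma/2)+O(1)$. By \eqref{eq:fluct}, the true codeword fails the test with probability at most $\Phi(a_k)+o(1)$. For an independent codeword $v$ and bounded $u$, Lemma~\ref{lem:types}(a) gives $\Pr[\Ih(v;y_k)\ge u]\le n^{O(1)}e^{-nu}$. So some wrong codeword passes with probability at most $n^{O(1)}e^{-n^{1/4}}$.

\emph{Secrecy.} Consider $W_1$. Let $\mathcal G$ be the set of $(v_1,v_2,y_2)$ with $y_2\in\Yc(v_2)$ and $n\Ih(v_1;v_2,y_2)\le\log N_1-n^{1/4}$. By \eqref{eq:fluct}, its ideal probability satisfies
\[
1-\Pr(\mathcal G)\le\Phi(b_1)\one\{\tau_1>0\}+o(1).
\]
Put $u(v_1,v_2,y_2)=f(v_1,v_2)p_2(y_2|x)\one_{\mathcal G}$, and let $\bar u(v_2,y_2)$ be its mean over uniform $v_1$. By \eqref{eq:f}, Lemma~\ref{lem:types}(b),(c) and the chain rule,
\[
u\le n^{O(1)}e^{n\Ih(v_1;v_2,y_2)}\chi(y_2|v_2)\one_{\mathcal G}\le n^{O(1)}N_1e^{-n^{1/4}}\chi(y_2|v_2).
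\]
A variance bound and the Cauchy--Schwarz inequality now yield
\[
\E\int\Bigl|\frac1{N_1}\sum_{l_1}u(v_1(w_1,l_1),v_2,y)-\bar u(v_2,y)\Bigr|dy
\le\E\int\sqrt{n^{O(1)}e^{-n^{1/4}}\chi(y|v_2)\,\bar u(v_2,y)}\,dy=o(1).
\]
The output density under $(w_1,w_2)$ is within $L^1$ distance $|Z-1|$ of the average of $fp_2$ over $(l_1,l_2)$. Up to an expected $L^1$ error $o(1)$, it therefore dominates the function $N_2^{-1}\sum_{l_2}\bar u(v_2(w_2,l_2),\cdot)$. This function does not depend on $w_1$ and has expected integral $\Pr(\mathcal G)$. So the expected distance between the outputs under $w_1$ and $w_1'$ is at most $1-\Pr(\mathcal G)+o(1)$. The argument for $W_2$ is symmetric.
\end{IEEEproof}

\subsection{Achievability Proof of Theorems~\ref{thm:main} and~\ref{thm:mat}}\label{sec:inpf}

We first remove the shared randomness by Ahlswede's elimination argument \cite{Ahl}. Draw $n^2$ independent samples of a random code. There are $e^{O(n)}$ conditional errors and pairwise distances. By Hoeffding's inequality, the sample average of each exceeds its mean by $n^{-1/4}$ with probability at most $e^{-2n^{3/2}}$. Hence some choice of samples is good for all of them.

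The encoder picks one of these samples privately and uniformly, and announces its index in a prefix of length $\lceil n^{1/4}\rceil$. The prefix uses antipodal repetition along an admissible direction that the intended users hear. Its error probability vanishes and its length is $o(\sqrt n)$. It is independent of the messages, so by convexity of $d$ the leakage bounds survive. Thus random codes, and mixtures of them, yield ordinary codes under the maximal criteria.

For Theorem~\ref{thm:main}(b), take $M_k=\lfloor\exp(nR_k^*+\sqrt nL_k)\rfloor$. Let $z=(a_1,b_1,a_2,b_2)$ be any vector with $c\cdot z>\mu\cdot L$. Since $\mu_1,\mu_2>0$, there is $s$ with $\mu\cdot s=0$ and
\[
L_k<s_k+\sigma_ka_k+\tau_kb_k,\qquad k=1,2.
\]
Apply Lemma~\ref{lem:code} to the sequence $S_n=S_\mu+\Delta/\sqrt n$ of Lemma~\ref{lem:opt}(b). We obtain random codes that meet $(\Phi(z_j))_{j\le4}$.

Suppose $|p|<1$ and $\mu\cdot L<\Lambda_c(p)$. Let $q$ attain the maximum in \eqref{eq:Lam}, fix $N>0$, and mix the following codes.
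\begin{itemize}
\item With probability $1-|q|$, use $z_j=\Phi^{-1}\bigl((p_j-q_j)/(1-|q|)\bigr)$ for all $j$.
\item With probability $q_j$, use $z_i=-N$ for $i\ne j$, and $z_j$ so large that $c\cdot z>\mu\cdot L$.
\end{itemize}
The mixture meets the tolerances $p_j+\Phi(-N)$. A diagonal argument lets $N\to\infty$ and also reaches the boundary of the half-plane. If $|p|\ge1$, use only codes of the second kind, with $q=p/|p|$; then every $L$ is achieved. If $\tau_k=\delta_k=0$, the value of $b_k$ is immaterial, which gives the achievability claim of Remark~\ref{rem:deg}.

For Theorem~\ref{thm:mat}, restrict $T$ to the orthogonal complement of $\ker A_1\cap\ker A_2$. By regularity this removes the eigenvalue $1$, and it leaves $C_k$ and $B_k$ unchanged. Take $T_n=T$, and draw $(a_1,b_1)$ and $(a_2,b_2)$ independently, each from the two-coordinate version of the mixture above.

\section{Sato-Type Outer Bound and Converse Proof}\label{sec:out}

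We bound message $1$; message $2$ is symmetric. The pair $(H_1,H_2)$ is arbitrary, and $H_2=0$ is allowed.

\subsection{A Sato-Type Coupling for Given Empirical Covariances}

Write each codeword as $x=T\xi$, with $T=(xx^H/n)^{1/2}$ and $\xi\xi^H=nI_t$. Decompose the outputs as
\[
y_k=\hat F_k\xi+\sqrt n\,\Sh_k^{1/2}O_k,\qquad\hat F_k=y_k\xi^H/n,\qquad\Sh_k=\Sh_{y_k|\xi},
\]
and put $\theta_k=(\hat F_k,\Sh_k)$. Take the two noises to be independent. Given $x$, the variables $\theta_1,\theta_2,O_1,O_2$ are then independent. Each $O_k$ is a uniform orthonormal frame in the $(n-t)$-dimensional complement of the rows of $\xi$.

The empirical posterior covariance $\hat Q_k=\Sh_{\xi|y_k}=(I+\hat F_k^H\Sh_k^{-1}\hat F_k)^{-1}$ is a function of $\theta_k$. Define the \emph{empirical secrecy capacity}
\[
\hat C(\theta_1,\theta_2)=\sum_i\log^+\lambda_i(\hat Q_1^{-1}\hat Q_2).
\]
The quantity $\Ih(\xi;y_1|y_2)$ is a function of $\theta_1$, $\theta_2$ and $\rho=O_1O_2^H$.

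\begin{lemma}\label{lem:sato}
Uniformly in $(\theta_1,\theta_2)$, the set
\[
\mathcal B(\theta_1,\theta_2)=\Bigl\{\rho:\ \|\rho\|_\op\le1-\frac1{4n},\ \ \Ih(\xi;y_1|y_2)\le\hat C(\theta_1,\theta_2)+\frac{t+1}n\Bigr\}
\]
has Lebesgue volume at least $n^{-O(1)}$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:out}.
\end{IEEEproof}

Fix a code whose first message has average error $\epsilon$ and average leakage $\delta$. Choose a density $q$ that attains the leakage within $1/n$, and let
\[
\Tc=\{(w,y_2):p(y_2|w)>nq(y_2)\}.
\]
This set has probability at most $1/n$ under $P_{W_1}\times q$, so $\Pr(\Tc)\le\delta+2/n$. For given $(W_1,x)=(w,x)$, put
\[
\alpha(\theta_1)=\Pr[\psi_1(y_1)=w\mid\theta_1],\qquad\beta(\theta_2)=\Pr[(w,y_2)\notin\Tc\mid\theta_2].
\]
Call $\theta_k$ \emph{typical} if $\|\hat F_k\|\le K$ and $I/2\preceq\Sh_k\preceq2I$. For large $K$ this has probability $1-o(1)$, uniformly in $x$. Let $\Omega$ be the event that both $\theta_k$ are typical and
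\[
n\hat C(\theta_1,\theta_2)\le\log M_1-K_0\log n.
\]

\begin{lemma}\label{lem:oneshot}
There is a constant $K_0$, independent of the code, such that for all large $n$
\begin{equation}\label{eq:oneshot}
\E\bigl[(\alpha(\theta_1)+\beta(\theta_2)-1)^+\one_\Omega\bigr]\le1/n.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Given $x$, reweight the law of $(y_1,y_2)$ so that, conditionally on $(\theta_1,\theta_2)$, the matrix $\rho$ is uniform on $\mathcal B(\theta_1,\theta_2)$. By Lemmas~\ref{lem:types}(a) and~\ref{lem:sato}, the weight satisfies
\[
\omega(\theta_1,\theta_2,\rho)\le n^{O(1)}\det(I-\rho\rho^H)^{-n}\one_{\mathcal B}(\rho).
\]
Originally $\rho$ is independent of $(\theta_1,\theta_2,O_k)$ for each $k$ separately. The reweighting therefore preserves the laws of $(y_1,\theta_2)$ and of $(\theta_1,y_2)$. By the union bound, applied given $(w,x,\theta_1,\theta_2)$, the left side of \eqref{eq:oneshot} is at most
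\begin{equation}\label{eq:int}
\frac1{M_1}\sum_w\int P(dx|w)\iint p_1(y_1|x)\,p_2(y_2|x)\,\omega\,\one_\Omega\one\{\psi_1(y_1)=w\}\one\{(w,y_2)\notin\Tc\}\,dy_1dy_2.
\end{equation}

We have $\Sh_{y_1|\xi,y_2}=\Sh_1^{1/2}(I-\rho\rho^H)\Sh_1^{1/2}$. Where $\omega\one_\Omega>0$, this matrix is at least $I/(8n)$ and $\|y_1\|^2=O(n)$, so $y_1\in\Yc(y_2)$. There, Lemma~\ref{lem:types}(b),(c) gives
\begin{align*}
p_1(y_1|x)\,\omega&\le n^{O(1)}(\pi e)^{-r_1n}(\det\Sh_{y_1|\xi,y_2})^{-n}\\
&\le n^{O(1)}e^{n\Ih(\xi;y_1|y_2)}\chi(y_1|y_2)\ \le\ n^{O(1)-K_0}M_1\,\chi(y_1|y_2),
\end{align*}
where the $O(1)$ terms do not depend on $K_0$. The last bound does not involve $x$. Integrating over $x$ thus turns $p_2(y_2|x)$ into $p(y_2|w)$, which is at most $nq(y_2)$ off $\Tc$. The decoding sets are disjoint, so \eqref{eq:int} is at most
\[
n^{O(1)-K_0}\iint q(y_2)\chi(y_1|y_2)\,dy_1dy_2\le n^{O(1)-K_0}.
\]
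It remains to take $K_0$ large.
\end{IEEEproof}

The final change of measure in this proof is that of \cite{HTW,YSP}. The new ingredient is the coupling, which gives \eqref{eq:oneshot} with $\theta_1$ and $\theta_2$ \emph{independent}.

\subsection{Local Error and Leakage}

Let $u$ be uniform on $[0,1]$ and independent of everything else. Define
\[
\Theta_1=\{\theta_1:\alpha(\theta_1)>u\},\qquad\Theta_2=\{\theta_2:\beta(\theta_2)>1-u\}.
\]
The \emph{local error} and \emph{local leakage} are the following functions of $(W_1,x,u)$:
\[
\hat\epsilon=1-\Pr(\Theta_1\mid W_1,x,u),\qquad\hat\delta=1-\Pr(\Theta_2\mid W_1,x,u).
\]
Then $\E\hat\epsilon=\epsilon$ and $\E\hat\delta=\Pr(\Tc)\le\delta+2/n$. Call $(W_1,x,u)$ \emph{good} if
\begin{equation}\label{eq:good}
\Pr\bigl((\Theta_1\times\Theta_2)\cap\Omega\mid W_1,x,u\bigr)\le n^{-1/2}.
\end{equation}
Since $\int_0^1\one\{\alpha>u,\ \beta>1-u\}du=(\alpha+\beta-1)^+$, Lemma~\ref{lem:oneshot} and Markov's inequality show that an outcome is good with probability at least $1-n^{-1/2}$.

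\begin{lemma}\label{lem:local}
Take good outcomes of codes with lengths tending to infinity. Suppose that $S_n=xx^H/n\to S$ and $(\hat\epsilon,\hat\delta)\to(\epsilon_0,\delta_0)\in[0,1)^2$. Then $\limsup n^{-1}\log M_1\le C_1(S)$. If $S$ is regular, then also
\begin{equation}\label{eq:local}
\limsup_n\frac{\log M_1-nC_1(S_n)}{\sqrt n}\le\sigma_1\Phi^{-1}(\epsilon_0)+\tau_1\Phi^{-1}(\delta_0),
\end{equation}
where the dispersions are those of $S$ and terms with zero coefficient are omitted.
\end{lemma}
\begin{IEEEproof}
The probability of $\Theta_1\times\Theta_2$ tends to $(1-\epsilon_0)(1-\delta_0)>0$, and $\hat C\to C_1(S)$ in probability. By \eqref{eq:good}, this product set contains a typical pair outside $\Omega$ at which $\hat C$ is close to $C_1(S)$. This proves the first claim.

For regular $S$, we show in Appendix~\ref{app:out} that
\begin{equation}\label{eq:exp}
n\hat C(\theta_1,\theta_2)\le nC_1(S_n)+\sqrt n(G_{11}-G_{12})+o_P(\sqrt n).
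\end{equation}
Here $G_{1k}$ is the function of $\theta_k$ defined in Lemma~\ref{lem:clt}. Fix $\epsilon'\in(\epsilon_0,1)$, $\delta'\in(\delta_0,1)$ and $\gamma>0$. By that lemma, the sets
\[
\Theta_1\cap\{G_{11}\le\sigma_1\Phi^{-1}(\epsilon')+\gamma\}\quad\text{and}\quad\Theta_2\cap\{-G_{12}\le\tau_1\Phi^{-1}(\delta')+\gamma\}
\]
have probabilities at least $\epsilon'-\epsilon_0-o(1)$ and $\delta'-\delta_0-o(1)$. By independence, their product has probability bounded away from zero. By \eqref{eq:good}, it contains a typical pair outside $\Omega$ at which the remainder in \eqref{eq:exp} is at most $\gamma\sqrt n$. At that pair,
\[
\log M_1-K_0\log n<n\hat C\le nC_1(S_n)+\sqrt n\bigl(\sigma_1\Phi^{-1}(\epsilon')+\tau_1\Phi^{-1}(\delta')+3\gamma\bigr).
\]
Let $\epsilon'\downarrow\epsilon_0$, $\delta'\downarrow\delta_0$ and $\gamma\downarrow0$.
\end{IEEEproof}

\subsection{Converse Proof of Theorems~\ref{thm:main} and~\ref{thm:mat}}\label{sec:outpf}

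Consider codes that meet $p$, with $|p|<1$. Let $\eta_n=(\hat\epsilon_1,\hat\delta_1,\hat\epsilon_2,\hat\delta_2)$ collect the local quantities of both messages. Along a subsequence, $\eta_n$ converges in law to some $\eta$ with $\E\eta\le p$. With probability tending to one, the outcome is good for both messages. So if a closed set contains every limit point of $\eta_n$ along such outcomes, it contains $\eta$ almost surely.

Let $r$ be such a limit point, and suppose $\max_jr_j<1$. Passing to a further subsequence, we may assume $S_n\to S$ with $\tr S\le P$. By Lemma~\ref{lem:local}, the limiting rate of message $k$ is at most $C_k(S)$.

If the rate pair is outside $\mathcal C$, this is impossible. Then $\max_j\eta_j=1$ almost surely, which contradicts $|p|<1$. This proves Theorem~\ref{thm:main}(a).

If the codes achieve $L$ at $R^*$, we get $C_k(S)\ge R_k^*$ for both $k$. By Lemma~\ref{lem:opt}(a), $S=S_\mu$, which is regular. Add the two inequalities \eqref{eq:local} with weights $\mu_k$, and use $\sum_k\mu_kC_k(S_n)\le\mu\cdot R^*$. The result is $\mu\cdot L\le\Lambda_c^\circ(r)$. Hence $\eta\in\Ac(\mu\cdot L)$ almost surely, and Lemma~\ref{lem:Lam}(a) gives $\mu\cdot L\le\Lambda_c(p)$. This proves the converse of Theorem~\ref{thm:main}(b). The assumption $\tau_k>0$ was not used.

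For Theorem~\ref{thm:mat}, append the $t$ columns $(nS-xx^H)^{1/2}$ to each codeword. Every codeword then has empirical covariance $nS/(n+t)$. The decoder ignores the new outputs. At the eavesdropper, call them $y_2'$. Define $\Tc$ from the first $n$ outputs as before, and add to it the event $\|y_2'\|^2>Kn$, whose probability is $o(1)$. Off $\Tc$,
\[
p(y_2,y_2'|w)\le nq(y_2)\one\{\|y_2'\|^2\le Kn\}.
\]
The right side does not depend on $w$ and has integral $n^{O(1)}$, which is all that the proof of Lemma~\ref{lem:oneshot} needs. Now apply \eqref{eq:local} and Lemma~\ref{lem:Lam}(a) to each message separately.

\section{Numerical Examples}\label{sec:ex}

\begin{example}
Take the complex scalar wiretap channel with signal-to-noise ratios $2$ and $1/2$. Then $\sigma^2=8/9$, $\tau^2=5/9$ and $V_c=8/9$. For $\epsilon=\delta=10^{-3}$, the bounds \eqref{eq:ysp} place the second-order coefficient between $-5.22$ and $-2.71$. For $\epsilon=\delta$, condition \eqref{eq:crit} reads $\epsilon\le\tau/(\sigma+\tau)\approx0.44$. So the true value is $-5.22$.

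Now lower the eavesdropper's ratio to $10^{-4}$ and take $\epsilon=\delta=0.1$. Condition \eqref{eq:crit} fails. The lower bound in \eqref{eq:ysp} is $-1.226$, while $q=0.09$ in \eqref{eq:wt} already gives $-1.189$.
\end{example}

\begin{example}
Let $h=(\sqrt7,1)^T/\sqrt8$, $g=(\sqrt7,-1)^T/\sqrt8$, $P=8$ and $\mu=(1,1)$. By symmetry and uniqueness, $S_\mu={\rm diag}(s_1,s_2)$. The eigenvalues of the pencil are $\lambda$ and $1/\lambda$, where
\[
\lambda+\frac1\lambda=2+\frac{7s_1s_2}{16+14s_1+2s_2}.
\]
The maximum is at $(s_1,s_2)=(8/3,16/3)$, and
\[
R_k^*=\log\frac{5+\sqrt7}{5-\sqrt7}\approx1.178,\qquad\sigma_k=\frac{5+\sqrt7}8,\qquad\tau_k=\frac{5-\sqrt7}8.
\]
If all four tolerances equal $\epsilon\le(5-\sqrt7)/20\approx0.118$, then by \eqref{eq:equal} the second-order region is $L_1+L_2\le\frac52\Phi^{-1}(\epsilon)$.
\end{example}

\section{Conclusion}\label{sec:con}

We have found the exact $\sqrt n$ correction to the secrecy capacity region of the MGBC-CM and to the secrecy capacity of the multi-antenna Gaussian wiretap channel. For small tolerances, each reliability or secrecy requirement costs its own dispersion term and the costs add. For larger tolerances, it can pay to give up one requirement with positive probability.

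Three cases are not settled here.
\begin{enumerate}
\item With two messages and multi-antenna users, if $\tau_k=0<\delta_k$, we have only the bounds of Remark~\ref{rem:deg}.
\item At an endpoint of the boundary, we treat a single message, but not a second message of size $e^{O(\sqrt n)}$.
\item Theorem~\ref{thm:mat} does not cover constraint matrices that are not regular or have some $\tau_k=0$.
\end{enumerate}
We also do not determine the order of the $o(\sqrt n)$ remainder.

\appendices

\section{Proof of Lemma~\ref{lem:opt}}\label{app:opt}

By Cauchy interlacing,
\begin{equation}\label{eq:var}
C_k(S)=\max_O\log\frac{\det(I+O^HA_kO)}{\det(I+O^HA_\bk O)}.
\end{equation}
The maximum is over matrices with any number of orthonormal columns, and it is attained when $O$ spans $\Vc_k$. For that choice, $O^HA_kO\succ O^HA_\bk O$. Differentiating in $\kappa$ then shows that $C_k(\kappa S)>C_k(S)$ if $\kappa>1$ and $C_k(S)>0$. So every maximizer has trace $P$.

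Let $T$ be a factor of full column rank of a maximizer. Let $\Pi$ project orthogonally onto the sum of those $\Vc_k$ with $\mu_k>0$. By \eqref{eq:var}, $T\Pi T^H$ is also a maximizer. It has trace $P$, so $\Pi=I$. This proves (a) except for uniqueness.

Let $S$ be the midpoint of two covariances $S',S''$. Restrict the input space to the range of $S$, which contains the ranges of $S'$ and $S''$, and take $T$ invertible. Put $J_0=T^{-H}A_0T^{-1}$ and
\[
f_k(X)=\log\det(I+J_0X)-\log\det(I+J_\bk X).
\]
By \eqref{eq:enh} and \eqref{eq:var}, $C_k\le f_k$, with equality at $S$. For $X\succ0$ let
\[
\Gamma_j=J_j(I+XJ_j)^{-1}=X^{-1}-X^{-1}(X^{-1}+J_j)^{-1}X^{-1}.
\]
Then $\Gamma_0\succeq\Gamma_j\succeq0$. The gradient of $f_k$ is $\Gamma_0-\Gamma_\bk$, and its second derivative in the direction $\Delta$ is
\begin{equation}\label{eq:hess}
-\tr\bigl[(\Gamma_0-\Gamma_\bk)\Delta(\Gamma_0+\Gamma_\bk)\Delta\bigr]\le0.
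\end{equation}
So $f_k$ is concave, and $C_k(S)\ge(C_k(S')+C_k(S''))/2$. Being continuous, $C_k$ is concave.

At $X=S$ we have $\Gamma_0-\Gamma_\bk=T^{-H}[(I+A_\bk)^{-1}-(I+A_0)^{-1}]T^{-1}$. These two matrices are diagonalized by one congruence, with disjoint supports of sizes $\dim\Vc_k$. If $S'$ and $S''$ are maximizers, then so is $S$. By the above, $\sum_k\mu_k(\Gamma_0-\Gamma_\bk)\succ0$, and hence $\Gamma_0\succ0$. The $\mu$-weighted sum of \eqref{eq:hess} is then negative for every $\Delta\ne0$. This forces $S'=S''$.

For (b), no eigenvalue equals $1$, so $C_k$ is smooth near $S_\mu$ on its range. Its gradient is that of its majorant $f_k$. On traceless $\Delta$, the derivative of $(C_1,C_2)$ takes values in the line $\mu\cdot s=0$, by optimality. The gradient of $C_1$ is nonzero and singular, so it is not a multiple of $I$. The derivative is therefore onto that line.

For (c), take $k=1$ and $T$ of full column rank. If $\tau_1=0$, then $A_2\Vc_1=0$. So $\Vc_1\perp\Vc_2$, and $\Vc_1$ has an orthonormal basis $O$ of ordinary eigenvectors of $A_1$. Vary $b=TO$ while keeping its norm and the restriction of $T$ to $\Vc_2$ fixed. By \eqref{eq:var}, $b$ maximizes
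\[
\log\det(I+b^HJ_1b)-\log\det(I+b^HJ_2b).
\]
Since $J_2b=0$, stationarity says that $J_1b(I+b^HJ_1b)^{-1}$ is a multiple of $b$. The matrix $b^HJ_1b$ is diagonal and positive definite. So each column of $b$ is an eigenvector of the required kind.

\section{Proof of Lemma~\ref{lem:Lam}}\label{app:Lam}

Assume first that all $c_j>0$.

\emph{Claim.} Let $r_j=\Phi(a_j)$ with $|r|<1$, and put $w_j=c_j/\phi(a_j)$ and $f(b)=\sum_jw_j\Phi(b_j)$. Suppose $f(a)\le\min_jw_j$. Then $c\cdot b\ge c\cdot a$ implies $f(b)\ge f(a)$, and $c\cdot b>c\cdot a$ implies $f(b)>f(a)$.

The second assertion follows from the first by monotonicity. Suppose the first fails, so that the infimum of $f$ on the half-space is below $f(a)\le\min_jw_j$. A minimizing sequence is bounded above in each coordinate, and hence, by the constraint, bounded. So a minimizer $b$ exists. It satisfies $c\cdot b=c\cdot a$, and by the Lagrange condition $b_j^2-a_j^2$ does not depend on $j$. Also $\sum_j\Phi(b_j)<1$, so $b_i+b_j<0$ for $i\ne j$. The same holds for $a$.

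Let index $1$ minimize $a_j^2$, and therefore $b_j^2$. Then $a_j,b_j<0$ for $j\ne1$. So both $a$ and $b$ lie on the curve
\[
z_1(u)=u,\qquad z_j(u)=-\sqrt{u^2+a_j^2-a_1^2}\quad(j\ne1).
\]
The function $\ell(u)=c\cdot z(u)$ is concave, and $\ell(a_1)=\ell(b_1)$ with $a_1\ne b_1$. Moreover, almost everywhere,
\[
\frac d{du}f(z(u))=\frac{\phi(u)}{\phi(a_1)}\,\ell'(u),\qquad\text{and}\qquad\lim_{u\to\infty}f(z(u))=w_1.
\]
Beyond $u_+=\max(a_1,b_1)$, the function $\ell$ is nonincreasing. Hence $f(z(u_+))\ge w_1\ge f(a)>f(b)$. It follows that $u_+=a_1$ and $f(a)=w_1$, so $\ell$ is constant on $[a_1,\infty)$. By concavity it is then constant on $[b_1,a_1]$ as well. This gives $f(a)=f(b)$, a contradiction, and the claim is proved.

For $r=(p-q)/(1-|q|)$, with the corresponding $w$,
\begin{equation}\label{eq:kkt}
\frac{\partial}{\partial q_j}\Lambda_c^\circ(r)=\frac{w\cdot r-w_j}{1-|q|}.
\end{equation}
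We have $|r|\le|p|<1$, and $\Lambda^\circ_c(r)\to-\infty$ as $q_j\uparrow p_j$. So a maximizer in \eqref{eq:Lam} exists and has $q_j<p_j$. There $w\cdot r\le w_j$ for all $j$, with equality if $q_j>0$. Consequently $w\cdot p=w\cdot r$.

Suppose $L>\Lambda_c(p)$. By the claim, every $r'\in\Ac(L)$ satisfies $w\cdot r'\ge w\cdot p$, strictly unless $\max_jr_j'=1$. As $\E[w\cdot\eta]\le w\cdot p$, we get $\max_j\eta_j=1$ almost surely. This contradicts $|p|<1$, and proves (a) when all $c_j>0$.

In general, let $q_0$ be the sum of the $p_j$ with $c_j=0$. Condition on the event that none of these coordinates of $\eta$ equals $1$; it has probability at least $1-q_0$. The remaining coordinates then have means at most $p_j/(1-q_0)$, and these numbers sum to less than one. The case already proved gives the bound \eqref{eq:Lam}, with $q_j=p_j$ whenever $c_j=0$.

For (b), necessity follows from \eqref{eq:kkt} at $q=0$. For sufficiency, apply the claim at $p$. If $p=(1-|q|)r+q$ and $\Lambda_c^\circ(r)>\Lambda_c^\circ(p)$, then $w\cdot r>w\cdot p$. Hence $w\cdot p=(1-|q|)w\cdot r+w\cdot q>w\cdot p$, which is impossible.

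\section{Proof of Corollaries~\ref{cor:miso} and~\ref{cor:wt}}\label{app:cor}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:miso}]
We use the following form of \cite[Theorem~1 and Section~IV-C]{LP}. The region $\mathcal C$ is the convex hull of a compact union of rectangles, indexed by $\alpha\in[0,1]$, with corners
\[
R_1=\log\frac{1+\alpha P|h^He_1|^2}{1+\alpha P|g^He_1|^2},\qquad R_2=R_1+\log\frac{1+g^HS^{(\alpha)}g}{1+h^HS^{(\alpha)}h}.
\]
Here $S^{(\alpha)}\succeq\alpha Pe_1e_1^H$ is a covariance of trace $P$.

By Lemma~\ref{lem:opt}(a), $R^*$ is an exposed point of $\mathcal C$. It is therefore one of these corners, with $\alpha P=P_1$. Write $S^{(\alpha)}=TT^H$ and $\sqrt{P_1}e_1=Tv$ with $\|v\|\le1$. Then
\[
\exp(R_1^*)=\frac{1+v^HA_1v}{1+v^HA_2v}\le\frac{v^H(I+A_1)v}{v^H(I+A_2)v}\le\exp\bigl(C_1(S^{(\alpha)})\bigr).
\]
Also $R_2^*-R_1^*=C_2(S^{(\alpha)})-C_1(S^{(\alpha)})$. So $S^{(\alpha)}=S_\mu$, and equality holds throughout. Thus $v$ is a unit vector spanning $\Vc_1$, and $B_1=P_1e_1e_1^H$. By symmetry, $B_2=P_2e_2e_2^H$. If $h^Hg\ne0$, Lemma~\ref{lem:opt}(c) gives $\tau_1,\tau_2>0$.

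If $h^Hg=0$, then $\tau_1=\tau_2=0$, and achievability follows from Remark~\ref{rem:deg}. For the converse, apply Lemma~\ref{lem:local} to message $k$ with $H_\bk$ replaced by $0$. The leakage is then zero, every $S$ is regular, and $C_k(S)$ becomes $\log(1+H_kSH_k^H)$. Since $h\perp g$, these functions generate the same region $\mathcal C$. Any limit $S$ that supports $R^*$ has $1+H_kSH_k^H=\exp(R_k^*)$, and hence the same $\sigma_k$. The argument of Section~\ref{sec:outpf} now applies.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:wt}]
Take $\mu=(1,0)$, so that $B_1=S_\mu$. Section~\ref{sec:outpf}, applied to one message, bounds the second-order coefficient by $\Lambda_{(\sigma,\tau)}(\epsilon,\delta)$. If $\tau>0$, then $C_s<C$, and Section~\ref{sec:inpf} with $S_n=S_\mu$ achieves this value. To meet the tolerances exactly, shrink them by a factor $1-\gamma$ and let $\gamma\downarrow0$; by \eqref{eq:Lam} nothing is lost in the limit.

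For $\tau>0$, let $r=(\Phi(a_1),\Phi(a_2))$ with $|r|<1$. Then $a_2<-a_1$. Since $\Phi/\phi$ is increasing and $\tau<\sigma$, we get $w_2r_2<w_1(1-r_1)$, that is, $w\cdot r<w_1$. By \eqref{eq:kkt}, the optimal $q_1$ is zero, which gives \eqref{eq:wt}. The criterion of Lemma~\ref{lem:Lam}(b) reduces to $w\cdot p\le w_2$, which is \eqref{eq:crit}.

If $\tau=0$ and $C_s<C$, the upper bound is $\sigma\Phi^{-1}(\epsilon/(1-\delta))$. To achieve it, use with probability $\delta$ an ordinary channel code of vanishing maximal error. Otherwise use Lemma~\ref{lem:code} with $\Phi(a_1)=\epsilon/(1-\delta)$.

If $C_s=C$, then $H_2S_\mu=0$, so $\tau=0$ and $S_\mu$ is also the maximizer for the pair $(H_1,0)$. The converse for that pair, with zero leakage, gives $\sigma\Phi^{-1}(\epsilon)$. Lemma~\ref{lem:code} achieves it.
\end{IEEEproof}

\section{Section~\ref{sec:in} Derivations}\label{app:in}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:types}]
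(a) Given either frame, $\rho$ is distributed as an $m_1\times m_2$ corner of a Haar unitary matrix of order $m$. This gives the independence, and the stated density is the classical one for such a corner \cite{Collins}. The determinant is at most $1$ on a domain of fixed volume, so $\kappa_m\ge1/K$. It is at least $1-m^{-2}$ on $\|\rho\|\le1/m$, so $\kappa_m\le m^K$.

(b) We have $\|y-H_kx\|^2\ge n\tr\Sh_{y|a}\ge n(r_k+\log\det\Sh_{y|a})$.

(c) Write $\det\Sh_{y|b}=\prod_i(d_i/n)$. Here $d_i$ is the squared distance of row $i$ of $y$ from the span of the rows of $b$ and the earlier rows of $y$. On $\Yc(b)$ we have $1/K\le d_i\le Kn$. Integrate over the rows one at a time, starting from the last. If the span has dimension $j$, the component in the span contributes at most $(\pi Kn)^j$. In polar coordinates, the orthogonal component contributes
\[
\frac{\pi^{-j}(n/e)^n}{(n-j-1)!}\int_{1/K}^{Kn}s^{-j-1}ds\le n^{O(1)},
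\]
because $(n/e)^n\le n!$ and $j$ is bounded. So the integral over $\Yc(b)$ is at most $n^{O(1)}$. Dividing the integrand by this bound defines $\chi$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:clt}]
Drop the index $k$. Put $\Gamma_n=Q_nT_n^HH^H$, so that $\Gamma_n\Gamma_n^H=Q_n-Q_n^2$, and let $\Gamma$ be its limit. The residual $R=\xi-\Gamma_ny=Q_n\xi-\Gamma_nz$ satisfies $Ry^H/n=O_P(n^{-1/2})$. Hence $\Sh_{\xi|y}=RR^H/n+O_P(1/n)$, and
\[
\Delta=\frac{\Gamma(zz^H-nI)\Gamma^H-Q\xi z^H\Gamma^H-\Gamma z\xi^HQ}{\sqrt n}+o_P(1).
\]
The first two assertions follow, since $\Gamma^Hv=0$ for $v\in\ker A$.

Let $\Xi=U_j(U_j^HQU_j)^{-1}U_j^H$, so that $G_{jk}=-\tr(\Xi\Delta)$. After a unitary change of the time coordinates, $\xi$ is supported on a fixed number of columns. The part of $\tr(\Xi\Delta)$ that is linear in $z$ involves only those columns. It is Gaussian, with limiting variance $2\tr[\Xi(Q-Q^2)\Xi Q^2]$. Up to $o_P(1)$, the quadratic part involves only the other columns. By the central limit theorem it is asymptotically normal, with variance $\tr[(\Xi(Q-Q^2))^2]$. The total variance is
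\[
\tr[(\Xi Q)^2]-\tr[(\Xi Q^2)^2].
\]
Let $O$ be an orthonormal basis of $\Vc_j$. The matrix $\Xi$ is unchanged if $U_j$ is replaced by $(I+A)O$. The variance therefore equals $\tr[I-(I+O^HAO)^{-2}]=V(H,B_j)$.
\end{IEEEproof}

\section{Section~\ref{sec:out} Derivations}\label{app:out}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:sato}]
Put $F_k=\Sh_k^{-1/2}\hat F_k$ and $\hat A_k=F_k^HF_k$, and let $F$ be $F_1$ stacked on $F_2$. Then
\[
\Ih(\xi;y_1|y_2)=\log\det(I+F^HR_\rho^{-1}F)-\log\det(I+\hat A_2),\qquad R_\rho=\begin{bmatrix}I&\rho\\\rho^H&I\end{bmatrix}.
\]
Let $\hat A_0$ be the enhancement \eqref{eq:enh} of $(\hat A_1,\hat A_2)$, and put $\tilde A=(1+1/n)\hat A_0$. Since $\hat A_k\preceq\hat A_0$, we can write $F_k=E_k\tilde A^{1/2}$ with $\|E_k\|_\op^2\le n/(n+1)$. Take $\rho_0=E_1E_2^H$, so that $\|\rho_0\|_\op\le1-1/(2n)$.

Let $E$ be $E_1$ stacked on $E_2$. Then $R_{\rho_0}\succeq EE^H$, whence $F^HR_{\rho_0}^{-1}F\preceq\tilde A$. At $\rho_0$ we therefore have
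\[
\Ih(\xi;y_1|y_2)\le\log\det(I+\tilde A)-\log\det(I+\hat A_2)\le\hat C+t/n.
\]
If $\|\rho-\rho_0\|\le1/(4tn^2)$, then $\|\rho\|_\op\le1-1/(4n)$. Since $R_{\rho_0}\succeq I/(2n)$, we also have $R_\rho\succeq(1-1/(2tn))R_{\rho_0}$. Passing from $\rho_0$ to $\rho$ thus raises $\Ih$ by at most $-t\log(1-1/(2tn))\le1/n$. This whole ball lies in $\mathcal B(\theta_1,\theta_2)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of \eqref{eq:exp}]
Let $\hat U$ be an orthonormal basis for the span of the eigenvectors of $\hat Q_1^{-1}\hat Q_2$ with eigenvalues above $1$. Then
\[
\hat C=\log\det(\hat U^H\hat Q_2\hat U)-\log\det(\hat U^H\hat Q_1\hat U).
\]
By interlacing, the same expression with $Q_{k,n}$ in place of $\hat Q_k$ is at most $C_1(S_n)$. Linearizing the logarithms gives
\[
\sqrt n\bigl(\hat C-C_1(S_n)\bigr)\le g_2(\hat U)-g_1(\hat U)+o_P(1),\qquad g_k(U)=\tr\bigl[(U^HQ_kU)^{-1}U^H\Delta_kU\bigr].
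\]
The function $g_k$ depends only on the span of $U$, and is continuous in it.

By regularity, the eigenspace of $Q_1^{-1}Q_2$ for the eigenvalue $1$ is $\Nc=\ker A_1\cap\ker A_2$. By continuity of spectral subspaces, the span of $\hat U$ is within $o_P(1)$ of a subspace $\Uc_1\oplus\Nc'$ with $\Nc'\subseteq\Nc$. The spaces $\Uc_1$ and $\Nc$ are orthogonal with respect to both $Q_k$, so $g_k$ splits into a sum of two terms. By Lemma~\ref{lem:clt}, the term from $\Nc'$ is $o_P(1)$, uniformly in $\Nc'$. The term from $\Uc_1$ is $-G_{1k}$.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{Wyner} A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, no.~8, 1975.

\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, 1978.

\bibitem{LP} R.~Liu and H.~V. Poor, ``Secrecy capacity region of a multi-antenna Gaussian broadcast channel with confidential messages,'' arXiv:0709.4671, 2007.

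\bibitem{LLPS} R.~Liu, T.~Liu, H.~V. Poor, and S.~Shamai, ``Multiple-input multiple-output Gaussian broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010; arXiv:0903.3786.

\bibitem{LLPS2} R.~Liu, T.~Liu, H.~V. Poor, and S.~Shamai, ``MIMO Gaussian broadcast channels with confidential and common messages,'' arXiv:1001.2806, 2010.

\bibitem{EU} E.~Ekrem and S.~Ulukus, ``Capacity region of Gaussian MIMO broadcast channels with common and confidential messages,'' arXiv:1002.5026, 2010.

\bibitem{GP} Z.~Goldfeld and H.~H. Permuter, ``MIMO Gaussian broadcast channels with common, private and confidential messages,'' arXiv:1608.06057, 2016.

\bibitem{YSP} W.~Yang, R.~F. Schaefer, and H.~V. Poor, ``Wiretap channels: Nonasymptotic fundamental limits,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~7, pp.~4069--4093, 2019.

\bibitem{LB} L.~Luzzi and V.~Bioglio, ``Finite-blocklength performance of polar wiretap codes under a total variation secrecy constraint,'' arXiv:2603.28109, 2026.

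\bibitem{Tan} V.~Y.~F. Tan, ``Second-order asymptotics for the scalar Gaussian broadcast channel,'' arXiv:2611.01583, 2026.

\bibitem{LS} T.~Liu and S.~Shamai, ``A note on the secrecy capacity of the multiple-antenna wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~6, 2009.

\bibitem{LMSY} R.~Liu, I.~Maric, P.~Spasojevic, and R.~D. Yates, ``Discrete memoryless interference and broadcast channels with confidential messages: Secrecy rate regions,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~6, 2008.

\bibitem{KKK} A.~Khina, Y.~Kochman, and A.~Khisti, ``The MIMO wiretap channel decomposed,'' arXiv:1509.01822, 2015.

\bibitem{Scarlett} J.~Scarlett, ``On the dispersions of the Gel'fand--Pinsker channel and dirty paper coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~9, 2015.

\bibitem{YAG} M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``A technique for deriving one-shot achievability results in network information theory,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2013.

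\bibitem{Ahl} R.~Ahlswede, ``Elimination of correlation in random codes for arbitrarily varying channels,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, vol.~44, 1978.

\bibitem{HTW} M.~Hayashi, H.~Tyagi, and S.~Watanabe, ``Strong converse for a degraded wiretap channel via active hypothesis testing,'' in \emph{Proc. Allerton Conf.}, 2014; arXiv:1410.0443.

\bibitem{Collins} B.~Collins, ``Product of random projections, Jacobi ensembles and universality problems arising from free probability,'' \emph{Probab. Theory Related Fields}, vol.~133, 2005.

\end{thebibliography}

\end{document}
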